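\documentclass[12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb,enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\newtheorem{example}[theorem]{Example}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\norm}[1]{\Vert#1\Vert}
\newcommand{\pair}[2]{\langle #1,#2\rangle}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Sh}{\mathcal{S}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\bN}{\mathbf{N}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Id}{\mathrm{Id}}
\DeclareMathOperator{\rk}{rk}

\title[Almost isometries of combinatorial spaces]{Almost isometries and isomorphisms of combinatorial Banach spaces}
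\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{46B04, 46B03, 46B45, 03E05}
\keywords{regular families, combinatorial spaces, almost isometries, Banach--Mazur distance}

\begin{document}

\begin{abstract}
We show that an almost isometry between two combinatorial spaces of regular families, or between their duals, is close in operator norm to a signed permutation, with an error that is linear in the excess distortion. For complex scalars the result is uniform in the families. For real scalars it is uniform outside at most four coordinates, and four is optimal. We also show that a doubling family of rank less than $\omega^\omega$ is determined, up to equivalence of norms, by the isomorphism class of its space, and that neither hypothesis can be removed.
\end{abstract}

\maketitle

\section{Introduction}

Many descriptions of isometries survive a small perturbation. By the theorem of Amir \cite{am} and Cambern \cite{ca}, an isomorphism of distortion less than $2$ between two $C(K)$ spaces forces the compacta to be homeomorphic. Benyamini \cite{be} and Alspach \cite{al} showed that almost isometries of separable $C(K)$ spaces and of $L_p$ spaces are close to isometries, and de Rancourt and Fakhoury \cite{rf} recently proved an approximate rigidity theorem for Orlicz sequence spaces. For combinatorial spaces of regular families, Brech, Ferenczi and Tcaciuc \cite[Theorem 10]{bft}, extending \cite{abc}, proved that every surjective isometry between the duals is a signed permutation of the bases. Brech and Pi\~na \cite{bp} added that the two families must then coincide, and weakened the spreading hypothesis for isometries between the spaces themselves. Fakhoury \cite{fa} treated $p$-convexifications. These results concern exact isometries. Here we prove a stable form of the theorem of \cite{bft} and then study what remains of it for arbitrary isomorphisms.

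Scalars are real or complex, and a \emph{sign} is a scalar of modulus one. For a regular family $\F$ (Definition \ref{regular}), $X_\F$ is the completion of $c_{00}$ under
$$\norm{x}_\F=\sup_{F\in\F}\sum_{i\in F}|x(i)|.$$
The basic examples are the Schreier family $\Sh=\Sh_1$ of sets with $|F|\leq\min F$ and its iterates $\Sh_\alpha$. A \emph{signed permutation} is an operator $e_i^*\mapsto\theta_ie^*_{\pi(i)}$, where $\pi$ is a bijection and the $\theta_i$ are signs. An \emph{$\eps$-isometry} is a linear bijection $T$ with $\norm T,\norm{T^{-1}}\leq1+\eps$.

The main result is Theorem \ref{main} in Section \ref{secAlmost}. If $\eps$ is small, every $\eps$-isometry $T:X_\F^*\to X_\G^*$ satisfies
$$\norm{T-U}\leq72\,\eps$$
for some signed permutation $U$, and the norms $\norm\cdot_\F$ and $\norm\cdot_\G$ differ by a factor of at most $1+3\eps$. In the complex case ``small'' means below an absolute constant. In the real case the threshold depends on $\F$, and it has to. It becomes absolute if $U$ is allowed to mix four coordinates, and three would not suffice. The case $\eps=0$ is the theorem of \cite{bft}, together with the equality $\F=\G$ from \cite{bp}. No weak$^*$ continuity is assumed, and operators $X_\F\to X_\G$ are covered by taking adjoints.

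The main tool is Lemma \ref{diagonal}: an operator on $X_\F^*$ whose diagonal entries are all nearly as large as its norm is nearly diagonal. We apply it to changes of sign transported by $T$. To locate the permutation we pass to an ultraproduct, a method used for small-bound isomorphisms by Jarosz \cite{ja}. The limit families need not be compact, and the conclusion of \cite{bft} can fail for them. This accounts for the four coordinates.

One would like to know that isomorphic combinatorial spaces always have equivalent norms, whatever the distortion. Gasparis and Leung \cite{gl} proved this for two subsequences of the basis of $X_{\Sh_k}$, $k<\omega$. Call $\F$ \emph{doubling} if $e_n\mapsto e_{2n}$ is bounded on $X_\F$. In Section \ref{secIso} we prove the statement, for the duals as well, when $\F$ is any doubling family of rank less than $\omega^\omega$ and $\G$ is any regular family. For doubling families of arbitrary rank we prove it below distortion $5/3$. In Section \ref{secFinal} we disprove the general statement: it fails at rank $\omega$ without doubling, and at rank exactly $\omega^\omega$ with doubling.

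\section{Preliminaries}

\subsection{Regular families}

\begin{definition}\label{regular}
A family $\F$ of finite subsets of $\N$ containing the singletons is regular if it is hereditary, compact in $2^\N$, and spreading. The last condition means that $\sigma(F)\in\F$ whenever $F\in\F$ and $\sigma:F\to\N$ is injective with $\sigma(n)\geq n$ for all $n\in F$.
\end{definition}

Throughout, $\F$ and $\G$ are regular. A hereditary family is compact exactly when it contains no infinite chain. We may therefore define ordinals
$$\rho_\F(F)=\sup\{\rho_\F(E)+1:F\subsetneq E\in\F\},\qquad \rk\F=\rho_\F(\emptyset).$$
The \emph{rank} $\rk\F$ is finite if and only if the members of $\F$ have bounded size, and $\rk\Sh_\alpha=\omega^\alpha$. By transfinite induction, spreading a set does not decrease $\rho_\F$. Hence
\begin{equation}\label{rank}
\rho_\F(F)>\beta\ \Longrightarrow\ \rho_\F(F\cup\{n\})\geq\beta\ \text{ for all large }n.
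\end{equation}

We write $|x|(F)=\sum_{i\in F}|x(i)|$. For an injection $\sigma$ put $\sigma x=\sum_i x(i)e_{\sigma(i)}$, and let $\Delta_Nx=\sum_i x(i)e_{Ni}$. The next lemma is proved by the shifting method of extremal set theory. It contains \cite[Corollary 1.2(3)]{gl} and, for regular families, the uniqueness theorem of \cite{bp}.

\begin{lemma}\label{sorting}
If $\sigma:\N\to\N$ is injective and $\norm{\sigma x}_\G\leq C\norm x_\F$ on $c_{00}$, then $\norm x_\G\leq C\norm x_\F$ on $c_{00}$.
\end{lemma}

\begin{proof}
By spreading, exchanging two coordinates so that the one of larger modulus moves to the right does not decrease either norm. Fix $n$ and consider vectors supported in $[1,n]$. Suppose that $i<j\leq n$ and $\sigma(i)>\sigma(j)$, and let $t$ be the transposition of $i$ and $j$. If $|x(i)|\geq|x(j)|$, then $\norm{\sigma tx}_\G\leq\norm{\sigma x}_\G\leq C\norm x_\F$. Otherwise $\norm{\sigma tx}_\G\leq C\norm{tx}_\F\leq C\norm x_\F$. So $\sigma t$ satisfies the hypothesis too. After finitely many such steps $\sigma$ is increasing on $[1,n]$, and then $\norm x_\G\leq\norm{\sigma x}_\G$.
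\end{proof}

\subsection{Operators between the dual spaces}

The basis of $X_\F$ is $1$-unconditional and shrinking (see \cite{bft}). Thus $(e_i^*)$ is a basis of $X_\F^*$, and $X_\F^{**}$ is the space of all sequences with $\norm x_\F<\infty$, under the pairing $\pair xf=\sum_i x(i)f(i)$. We denote coordinate projections by $P_A$.

A \emph{signed indicator} of $F$ is a functional $\sum_{i\in F}\theta_ie_i^*$ with signs $\theta_i$. By finite-dimensional duality, the part of the unit ball of $X_\F^*$ supported in a finite set $W$ is the convex hull of the signed indicators of the members of $\F$ contained in $W$. Its extreme points correspond to the maximal such members. In particular, for finitely supported $f$,
\begin{equation}\label{face}
\norm f\leq1,\quad |f|=1\text{ on }E,\quad f(b)\neq0\quad\Longrightarrow\quad E\cup\{b\}\in\F.
\end{equation}

For an isomorphism $T$ of $X_\F^*$ onto $X_\G^*$ we always write $S=T^{-1}$, $K=\norm T\norm S$ and
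$$v_i=Te_i^*,\qquad u_i=S^*e_i,\qquad m_{ij}=u_i(j)v_i(j).$$
Then $\pair{u_i}{v_k}=\delta_{ik}$. Replacing $T$ by $S$ exchanges the two factors of $m_{ij}$ and transposes the matrix $(m_{ij})$. Every row and every column of this matrix has sum $1$ and absolute sum at most $K$.

\begin{lemma}\label{extract}
If $\sigma:A\to\N$ is injective and $|m_{i\sigma(i)}|\geq\delta>0$ for $i\in A$, then
$(\delta/K)\norm x_\F\leq\norm{\sigma x}_\G\leq(K/\delta)\norm x_\F$ for all $x$ supported in $A$.
\end{lemma}

\begin{proof}
Averaging over changes of sign shows that
$$\Big\Vert\sum_{i\in A}u_i(\sigma(i))x(i)e_{\sigma(i)}\Big\Vert_\G\leq\norm S\norm x_\F.$$
Since $|u_i(\sigma(i))|\geq\delta/\norm T$, this gives the upper estimate. The lower one is symmetric.
\end{proof}

\section{Almost isometries between combinatorial spaces}\label{secAlmost}

Part (i) of the first lemma is a bound on the absolute numerical radius, in the spirit of \cite{mmp}. The passage to (ii) uses the classical idea that the identity is a vertex of the unit ball of a Banach algebra \cite{bk}.

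\begin{lemma}\label{diagonal}
Let $R$ be an operator on $X_\F^*$ with matrix $(r_{ji})$ and off-diagonal part $Q$. Let $K>0$ and suppose that $\norm R\leq K$ and $|r_{jj}|\geq K-\eta$ for all $j$. Then
\begin{enumerate}[(i)]
\item $\big\Vert K|f|+|Qf|\big\Vert\leq(K+3\eta)\norm f$ for all $f\in X_\F^*$;
\item $\norm Q\leq33\eta$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $f$ be a signed indicator of $F\in\F$ and let $j\in F$. Testing $R$ on all signed indicators of $F$ gives $\sum_{i\in F}|r_{ji}|\leq K$. Hence $|Qf(j)|\leq\eta$ and $|Rf(j)|\geq K-2\eta$. Outside $F$ we have $Qf=Rf$. Therefore
$$K|f|+|Qf|\leq|Rf|+3\eta|f|$$
coordinatewise, which proves (i) for $f$. The left side of (i) is a continuous seminorm, so (i) follows in general by convexity.

For (ii) we may assume $\eta>0$. Given $E\subseteq\N$, put $Q_E=P_{\N\setminus E}QP_E$ and $D=2P_E-\Id$. Since $|Q_Ef|\leq\frac12(|Qf|+|QDf|)$ and $|Df|=|f|$, part (i) gives $\norm{K\,\Id+Q_E}\leq K+3\eta$. As $Q_E^2=0$,
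$$P_{\N\setminus E}(K\,\Id+Q_E)^nP_E=nK^{n-1}Q_E.$$
With $t=3\eta/K$ this yields $\norm{Q_E}\leq3\eta(1+t)^n/(nt)$. Take $n=\lceil1/t\rceil$. The function $s\mapsto(1+s)^n/(ns)$ decreases on $[1/n,t]$, so $\norm{Q_E}\leq3e\eta$. Finally, $Q$ is the entrywise average of $4Q_E$ over a uniformly random $E$, and $12e<33$.
\end{proof}

\begin{lemma}\label{tight}
For every isomorphism $T:X_\F^*\to X_\G^*$, every $i$ and every $\delta>0$,
$$\sum_{j:\,|m_{ij}|\leq\delta}|m_{ij}|\leq\tfrac32(K-1)+4\delta.$$
\end{lemma}

\begin{proof}
Let $L=\{j:|m_{ij}|\leq\delta\}$ and let $\lambda$ be the sum. We may assume $\lambda>\delta$. The operator
\begin{equation}\label{reflection}
R_i=T(\Id-2P_{\{i\}})S,\qquad R_ig=g-2\pair{u_i}gv_i,
\end{equation}
has norm at most $K$ and diagonal entries $1-2m_{ij}$. The set $L$ is cofinite, and the restriction of $\G$ to $L$ is regular after renumbering. So Lemma \ref{diagonal} applies to $P_LR_iP_L$, acting on the coordinates in $L$, with $\eta=K-1+2\delta$. Choose $f$ with $|f|=|P_Lv_i|$ and $u_i(j)f(j)=|m_{ij}|$ on $L$. For $j\in L$ we have $Qf(j)=-2(\lambda-|m_{ij}|)v_i(j)$. Thus $|Qf|\geq2(\lambda-\delta)|f|$, and part (i) gives $2(\lambda-\delta)\leq3\eta$.
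\end{proof}

For the next three lemmas, fix $\eps_n$-isometries $T_n:X_{\F_n}^*\to X_{\G_n}^*$, where the families are regular and $\eps_n\to0$. Fix also a free ultrafilter on $\N$, to which limits and the words ``almost all'' refer. The ultrapower $\bN$ of $\N$ is a linear order with no maximum and with $\N$ as an initial segment. A finite set $W\subseteq\bN$ is represented by sets $W_n\subseteq\N$, and a vector $f\in c_{00}(\bN)$ by vectors $f_n\in c_{00}$ with the same coefficients.

Let $\bF$ consist of the finite sets $W$ with $W_n\in\F_n$ for almost all $n$, and define $\bG$ likewise. These families are hereditary and spreading. We call their members \emph{faces}, and two-point faces \emph{edges}. Each family defines a norm and a dual norm on $c_{00}(\bN)$, whose values at $f$ agree with those at $f_n$ for almost all $n$. The facts above about signed indicators, including \eqref{face}, remain valid.

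For $i,j\in\bN$ let $u_i(j)$, $v_i(j)$ and $m_{ij}$ be the limits of the corresponding numbers for $T_n$. We call the sets
$$J_i=\{j:m_{ij}\neq0\},\qquad I_j=\{i:m_{ij}\neq0\}$$
\emph{supports}. Every statement about $J_i$ and $\bG$ has a mirror statement about $I_j$ and $\bF$, obtained from the operators $T_n^{-1}$.

\begin{lemma}\label{limit}
For every $i\in\bN$ we have $\sum_jm_{ij}=1$ and $m_{ij}\geq\frac14$ on $J_i$. The vectors $u_i$ and $v_i$ vanish outside $J_i$. The formula $\bT e_i^*=v_i$ defines a surjective isometry between the two dual norms on $c_{00}(\bN)$, and $(\bT^{-1}g)(i)=\pair{u_i}g$.
\end{lemma}

\begin{proof}
Write $u=u_i$, $v=v_i$, $\mu_j=m_{ij}$ and $J=J_i$. Clearly $\sum_j|\mu_j|\leq1$. For fixed $\delta>0$, the corresponding rows for the operators $T_n$ have a bounded number of entries of modulus greater than $\delta$. Their positions represent a finite set $W$, and $|1-\sum_{j\in W}\mu_j|\leq4\delta$ by Lemma \ref{tight}. Hence $\sum_j\mu_j=1$ and all $\mu_j\geq0$.

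Next, $\norm u_\bG\leq1$, and every function $x$ on $\bN$ of finite norm satisfies
\begin{equation}\label{contraction}
\sum_j|x(j)v(j)|\leq\norm x_\bG,\qquad\norm{x-2\pair xvu}_\bG\leq\norm x_\bG.
\end{equation}
For finitely supported $x$ this follows by taking limits, using the adjoint of \eqref{reflection}. The general case follows by truncation.

Suppose $0<\mu_a\leq\frac12$. Taking $x=e_a$ gives $1-2\mu_a+2|v(a)|\,|u|(G\setminus\{a\})\leq1$ for every face $G\ni a$, that is, $|u|(G)\leq2|u(a)|$. If $|u(a)|<\frac12$, then for small $t>0$ the vector $x=u+tu(a)e_a$ would have norm at most $1$, although $\pair xv=1+t\mu_a$. So $|u(a)|\geq\frac12$. Now take $x=u-2u(a)e_a$ in \eqref{contraction} and look at the coordinate $a$. We get $(3-4\mu_a)|u(a)|\leq1$, whence $\mu_a\geq\frac14$. In particular $J$ is finite.

For $T_n$, let $u^n$, $v^n$ and $R^n$ be the vectors and the reflection \eqref{reflection} at the index representing $i$. Let $D^n$ change the signs outside the set representing $J$, and put $w^n=v^n-D^nv^n$. Since $\sum_{j\in J}\mu_j=1$, we have $\pair{u^n}{w^n}\to0$. So $-D^nR^n$ maps $v^n$ to $v^n-w^n$, and $w^n$ to $w^n+o(1)$. For fixed $k$, its $k$th power has norm at most $1+o(1)$ and maps $v^n$ to $v^n-kw^n+o(1)$. Thus $k\lim\norm{w^n}\leq2$ for all $k$, and $\norm{w^n}\to0$. The same argument with adjoints applies to $u^n$.

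So $u$ and $v$ vanish outside $J$, and $\norm{T_nf_n-(\bT f)_n}\to0$ for every $f\in c_{00}(\bN)$. This and its mirror statement prove the last assertion.
\end{proof}

The first step of the next proof adapts the sign-changing argument of \cite[Lemma 6]{bft}.

\begin{lemma}\label{supports}
Suppose $|J_i|\geq2$. Then the scalars are real, $J_i$ contains no face with three points, and the following hold.
\begin{enumerate}[(a)]
\item If $|J_i|=2$, then $m_{ij}=\frac12$ on $J_i$. On this set $|u_i|=\frac12$ if $J_i$ is an edge, and $|u_i|=1$ otherwise.
\item If $|J_i|=3$, then $J_i=\{a,b,c\}$, where $|u_i|=|v_i|=\frac12$ at $a$ and $b$. The edges in $J_i$ are either $\{a,b\}$ alone, or $\{a,c\}$ and $\{b,c\}$. We call $\{a,b\}$ the core of $J_i$.
\item If $|J_i|=4$, then every pair in $J_i$ is an edge.
\item If $E\cap J_i=\emptyset$ and $E\cup\{a\}\in\bG$ for some $a\in J_i$, then $E\cup H\in\bG$ for every face $H\subseteq J_i$.
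\end{enumerate}
\end{lemma}

\begin{proof}
Keep the notation $u,v,\mu,J$. Let $W\supseteq J$ be finite, let $G$ be maximal among the faces contained in $W$, and let $g$ be a signed indicator of $G$. Write $\bT^{-1}g$ as a convex combination of signed indicators of faces. Since $g$ is extreme in the part of the ball supported in $W$, we have $g=P_W\bT f$ for one of these indicators $f$. Therefore $|\pair ug|=|f(i)|\in\{0,1\}$, for every choice of the signs of $g$. Align all the signs with $u$ and then vary one of them. This shows:
\begin{equation}\label{halves}
\parbox{0.82\textwidth}{$G\cap J$ is empty, or is one point at which $|u|=1$, or, for real scalars only, consists of two points at which $|u|=\frac12$.}
\end{equation}
Take $W=J$. We see that $J$ contains no three-point face, that $|u|=\frac12$ at the points lying on an edge in $J$, and that $|u|=1$ at the other points of $J$. By the mirror statement, $|v|\in\{\frac12,1\}$ on $J$. For complex scalars only the value $1$ occurs, which forces $|J|=1$. So the scalars are real, and after a change of signs we may assume $u,v\geq0$.

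The numbers $\mu_j$, $j\in J$, belong to $\{\frac14,\frac12\}$ and add up to $1$. This gives (a). If $|J|=3$, label the points so that $\mu_a=\mu_b=\frac14$. If $u(c)=1$, then $\{a,b\}$ is the only edge. If $u(c)=\frac12$, then $v(c)=1$, and \eqref{contraction} with $x=e_c$ gives $\norm{e_a+e_b}_\bG\leq1$. So the edges are $\{a,c\}$ and $\{b,c\}$, and (b) holds.

For (d), apply the isometry $Rg=g-2\pair ugv$ to $1_{E\cup\{a\}}$. The result equals $1$ on $E$ and is nonzero at each point of $J\setminus\{a\}$. By \eqref{face}, $E\cup\{b\}\in\bG$ for all $b\in J$. If $u(b)=\frac12$, then \eqref{halves} with $W=E\cup J$ gives an edge $H\subseteq J$ through $b$ with $E\cup H\in\bG$. When $|J|\leq3$, every edge in $J$ has an endpoint that lies on no other edge in $J$, so (d) follows.

When $|J|=4$, we have $u=v=\frac12$ on $J$. By spreading, $E\cup H\in\bG$ for the pair $H$ of the two largest points of $J$. Since $R1_{E\cup H}=1_E-1_{J\setminus H}$, the same holds for the two smallest points, and by spreading for every pair. This completes (d), and $E=\emptyset$ gives (c).
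\end{proof}

A \emph{block} is a connected component $(I,J)$ of the bipartite graph $\{(i,j):m_{ij}\neq0\}$. The isometry $\bT$ maps $c_{00}(I)$ onto $c_{00}(J)$, so $|I|=|J|$. A block is \emph{trivial} if $|I|=1$. In a nontrivial block no $m_{ij}$ equals $1$, so every support has at least two points.

\begin{lemma}\label{blocks}
The nontrivial blocks together have at most four points on each side. There are none if the scalars are complex, or if $\F_n=\F$ for all $n$.
\end{lemma}

\begin{proof}
The complex case is contained in Lemma \ref{supports}, to which (a)--(d) refer.

\smallskip
\emph{Step 1. A nontrivial block $(I,J)$ is of one of two kinds. Either it is small: $I$ and $J$ are two-point supports and exactly one of them is an edge. Or it is large: $|I|=|J|\leq4$, and both are unions of supports with at least three points.}

Since $\pair{u_i}{v_k}=0$ for $i\neq k$, the supports $J_i$ and $J_k$ never meet in exactly one point. So if all $J_i$, $i\in I$, have two points, they coincide. By (a) and its mirror, $J$ is then an edge if and only if $|u_i(j)|=\frac12$, and $I$ is an edge if and only if $|v_i(j)|=\frac12$. As $m_{ij}=\frac12$, the block is small. Otherwise some $m_{ij}$ equals $\frac14$. Then both sides contain a support with at least three points, and it suffices to treat $J$.

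Suppose $|J_i|=4$, and let $J_k\neq J_i$ meet $J_i$. Take distinct $a,b\in J_i\cap J_k$ and $c\in J_i\setminus J_k$. By (c) for $J_i$ and (d) for $J_k$, the set $\{a,b,c\}$ is a face, which is impossible. Hence $J=J_i$.

Suppose now that no support in $J$ has four points. Let two different three-point supports $J_i$ and $J_k$ meet. By (d), the point of $J_i\setminus J_k$ forms an edge with both common points or with neither. By (b), the common points form the core of $J_i$, and likewise of $J_k$. On this core $u_i=v_i$, so the restrictions of $v_i$ and $v_k$ to it are orthogonal. Thus at most two different three-point supports have a given core. A two-point support that meets a three-point support is contained in it. By connectedness, $J$ is the union of at most two three-point supports with a common core, and $|J|\leq4$.

\smallskip
\emph{Step 2. Counting the blocks.} Let $(I,J)$ and $(I',J')$ be different nontrivial blocks. Call them \emph{joined} if some edge meets both $J$ and $J'$. This happens exactly when $c_{00}(J)$ and $c_{00}(J')$ do not form an $\ell_1$-sum in the dual norm, so the notion is the same on both sides. By (d) and connectedness, in joined blocks every point of $J$ forms an edge with every point of $J'$.

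If both $J$ and $J'$ contain an edge, the blocks are joined. Indeed, the largest of the four endpoints lies on one edge, and we may spread an endpoint of the other edge to it.

If both contain supports $J_i\subseteq J$ and $J_k\subseteq J'$ which are not faces, the blocks are not joined. Suppose they were, with $z=\min J_i<\min J_k$, say. Let $H$ be maximal among the faces in $J_k$. By (d), $H\cup\{z\}$ is a face, and spreading $z$ to a point of $J_k\setminus H$ contradicts maximality.

Both observations also hold on the side of $\bF$. Every nontrivial block has an edge on some side, and a support which is not a face on some side. A large block has both on both sides. So two nontrivial blocks can coexist only if they are small and have their edges on opposite sides. This proves the first assertion.

\smallskip
\emph{Step 3. The case $\F_n=\F$.} We first show that, on either side,
\begin{equation}\label{extend}
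\parbox{0.82\textwidth}{if a face $G$ meets a support $A$ which contains an edge, then $G\cup\{z\}$ is a face for every $z>\max(G\cup A)$.}
\end{equation}
Let $\{a,b\}\subseteq A$ be an edge and put $E=G\setminus A$. By (d), $E\cup\{a,b\}$ is a face. By spreading so is $E\cup\{a,z\}$, and by (d) again so is $G\cup\{z\}$.

The extreme points of the two dual balls in $c_{00}(\bN)$ are the signed indicators of maximal faces, and $\bT$ preserves them. By Step 1 and \eqref{extend}, each nontrivial block has a side which meets no maximal face. So neither of its sides meets one.

Suppose $(I,J)$ is a nontrivial block. Maximal members of $\F$ remain maximal in $\bF$, and they cover $\N$. Hence $I\cap\N=\emptyset$. Also $\F$ has members of every size, since otherwise every point of $\bN$ would lie in a maximal face. By spreading, $I$ is a face. So the block is small, $I=\{i,k\}$ is an edge, and $J=\{a,b\}$ is not, where $a<b$.

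Take a maximal $F\in\F$ with $|F|\geq2$. Its points lie in trivial blocks, and their partners in these blocks form a maximal face $G\in\bG$. Since $\{a,b\}\notin\bG$, spreading shows that some $c\in G$ is larger than $a$. Let $c'\in F$ be its partner. By spreading and \eqref{extend}, $(F\setminus\{c'\})\cup\{i,z'\}\in\bF$ for some $z'>\max I$ lying in a trivial block. Let $z\notin G$ be the partner of $z'$. Applying $\bT$ to the indicator of this face and using \eqref{face}, we get $(G\setminus\{c\})\cup\{a,z\}\in\bG$. Spreading $a$ to $c$ contradicts the maximality of $G$.
\end{proof}

We return to a single operator $T$. A \emph{matching} consists of sets $I,J\subseteq\N$ with $|I|=|J|\leq4$ and a bijection $\pi:\N\setminus I\to\N\setminus J$. A pair $(i,j)$ is \emph{matched} if it lies in $I\times J$ or in the graph of $\pi$. The \emph{defect} of the matching is the supremum, over all rows and columns, of the sum of $|m_{ij}|$ over the unmatched pairs in that row or column.

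\begin{proposition}\label{matching}
For every $\tau>0$ there is $\eps>0$ such that, for all $\F$ and $\G$, every $\eps$-isometry $T:X_\F^*\to X_\G^*$ has a matching of defect at most $\tau$. One can require $I=J=\emptyset$ if the scalars are complex, or if $\eps$ is allowed to depend on $\F$.
\end{proposition}

\begin{proof}
Otherwise take counterexamples $T_n$ with $\eps_n\to0$, keeping $\F$ fixed for the last assertion. Let $(m^n_{ij})$ be the associated matrices. Let $I^n$ and $J^n$ represent the unions of the two sides of the nontrivial blocks. By Lemma \ref{blocks} they have the required size for almost all $n$. We have
$$\lim_n\ \inf_{i\notin I^n}\ \sup_{j\notin J^n}|m^n_{ij}|=1,$$
since indices witnessing the contrary would define a point of $\bN$ lying neither in a trivial nor in a nontrivial block. The same holds for columns. The absolute row and column sums are at most $(1+\eps_n)^2$. So for almost all $n$ the pairs with $i\notin I^n$, $j\notin J^n$ and $|m^n_{ij}|>\frac23$ form the graph of a bijection $\N\setminus I^n\to\N\setminus J^n$, and the unmatched sums in these rows and columns tend uniformly to $0$. In the finitely many remaining rows and columns they tend to $0$ by Lemma \ref{limit}. This is a contradiction.
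\end{proof}

\begin{theorem}\label{main}
There is an absolute constant $\eps_0>0$ with the following property. Let $\F$ and $\G$ be regular families, let $0\leq\eps\leq\eps_0$, and let $T:X_\F^*\to X_\G^*$ be an $\eps$-isometry.
\begin{enumerate}[(i)]
\item There are sets $I,J$ with $|I|=|J|\leq4$, a bijection $\pi:\N\setminus I\to\N\setminus J$, signs $\theta_i$ and an operator $U$ such that
$$\norm{T-U}\leq72\,\eps,\qquad Ue_i^*=\theta_ie^*_{\pi(i)}\ \text{ for }i\notin I,$$
and $Ue_i^*$ is supported in $J$ for $i\in I$. The norms $\norm\cdot_\F$ and $\norm\cdot_\G$ are equivalent.
\item Suppose that the scalars are complex, or that $\eps\leq\eps_\F$, where $\eps_\F>0$ depends only on $\F$. Then one can take $I=J=\emptyset$, and
$$(1+3\eps)^{-1}\norm x_\F\leq\norm x_\G\leq(1+3\eps)\norm x_\F\qquad(x\in c_{00}).$$
\end{enumerate}
\end{theorem}

\begin{proof}
By Proposition \ref{matching} we can choose $\eps_0,\eps_\F\leq10^{-6}$ so that $T$ has a matching of defect $\tau\leq10^{-6}$, with $I=\emptyset$ in case (ii). Let $T_0$ and $S_0$ be obtained from the matrices of $T$ and $S$ by deleting the unmatched entries.

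Let $D$ be a diagonal operator on $X_\F^*$ with entries $\pm1$, constant on $I$. Let $D'$ be the diagonal operator on $X_\G^*$ which corresponds to $D$ under the matching. The $j$th diagonal entry of $TDS$ is $\sum_iD_{ii}m_{ij}$, which differs from $D'_{jj}$ by at most $2\tau$. Lemma \ref{diagonal}(ii) gives $\norm{TDS-D'}\leq33(K-1+2\tau)+2\tau$. Since $K\leq(1+\eps)^2$,
$$\norm{D'TD-T}\leq(1+\eps)\norm{TDS-D'}\leq69(\eps+\tau).$$
Averaging over $D$ gives $\norm{T-T_0}\leq69(\eps+\tau)$. The same bound holds for $\norm{S-S_0}$.

The unmatched part of the $i$th row of $(m_{ij})$ is the coordinatewise product of $(S-S_0)^*e_i$ and $(T-T_0)e_i^*$, and similarly for columns. Hence
$$\tau\leq69^2(\eps+\tau)^2\leq0.0096\,(\eps+\tau).$$
It follows that $\tau\leq\eps/100$ and $\norm{T-T_0}\leq70\eps$.

For $i\notin I$ we have $|m_{i\pi(i)}|\geq1-\tau$, so $t_i=v_i(\pi(i))$ satisfies $(1-\tau)/(1+\eps)\leq|t_i|\leq1+\eps$. Let $\Lambda$ be diagonal, with entries $1/|t_i|$ outside $I$ and $1$ on $I$. Then $U=T_0\Lambda$ has the required form. Also $\norm{U-T_0}\leq(1+\eps)\norm{\Lambda-\Id}\leq2\eps$, which proves the estimate in (i).

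Finally, extend $\pi$ to a permutation of $\N$. Since $K/(1-\tau)\leq1+3\eps$, Lemma \ref{extract} gives $\norm{\pi x}_\G\leq(1+3\eps+|I|)\norm x_\F$, and the corresponding bound for $\pi^{-1}$. Lemma \ref{sorting} removes the permutations.
\end{proof}

The order of the estimate is optimal: on $\ell_1$, the $\eps$-isometry $f\mapsto f+\eps f(1)e_2^*$ is at distance at least $\eps$ from every signed permutation when $\eps\leq1$. Nor can $U$ be required to be an isometry. The transposition of $n$ and $n+1$ is a $\frac1n$-isometry of $X_\Sh^*$, whose only surjective isometries are the changes of sign \cite{bft}.

The next example shows that the number four is optimal, and hence that $\eps_\F$ must depend on $\F$. We write $\norm x_{(k)}=\sup_{|F|\leq k}|x|(F)$.

\begin{example}\label{four}
Let the scalars be real and let
$$\F=\{F:|F|\leq n+2,\ |F\cap[1,4]|\leq2\}.$$
Put $Te_i^*=e_i^*-\frac12(e_1^*+\dots+e_4^*)$ for $i\leq4$ and $Te_i^*=e_i^*$ for $i>4$. Then $T$ is a $\frac2n$-isometry of $X_\F^*$, and $\norm{Te_i^*\pm e_j^*}\geq\frac12$ for all $i\leq4$ and all $j$.
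\end{example}

\begin{proof}
The family is regular. The operator $T$ is an involution which permutes the vectors $\pm e_a^*\pm e_b^*$, $a<b\leq4$. So $T^*$ preserves the norm $\nu(x)=\norm{P_{[1,4]}x}_{(2)}+\norm{P_{[5,\infty)}x}_{(n)}$, and $\nu\leq\norm\cdot_\F\leq(1+\frac2n)\nu$. For $i\leq4$, the vector $Te_i^*$ has four coordinates of modulus $\frac12$.
\end{proof}

Let $d$ denote the Banach--Mazur distance.

\begin{corollary}
For regular families $\F$ and $\G$ the following are equivalent:
\begin{enumerate}[(i)]
\item $d(X_\F,X_\G)=1$;
\item $d(X_\F^*,X_\G^*)=1$;
\item $\F=\G$.
\end{enumerate}
\end{corollary}

\begin{proof}
Clearly (iii) implies (i) and (i) implies (ii). Under (ii), the two norms are equal by Theorem \ref{main}(ii). This gives (iii), since $F\in\F$ if and only if $\norm{1_F}_\F=|F|$.
\end{proof}

\section{Isomorphisms between combinatorial spaces}\label{secIso}

Call an operator $T:X_\F^*\to X_\G^*$ \emph{tame} if for every $\eta>0$ there is $\delta>0$ such that $\norm{T^*x}_\infty\leq\eta$ whenever $\norm x_\G\leq1$ and $\norm x_\infty\leq\delta$. The strategy of showing that images of basis vectors keep a large coordinate comes from \cite{gl}. The vectors built in the next proof are a variant of the repeated averages of \cite{amt}.

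\begin{lemma}\label{tame}
If $1\leq k<\omega$, $\rk\F\geq\omega^k$ and $\rk\G<\omega^{k+1}$, then every bounded operator $T:X_\F^*\to X_\G^*$ is tame.
\end{lemma}

\begin{proof}
Otherwise there are $\eta>0$, indices $i_n$ and vectors $x_n$ with $\norm{x_n}_\G\leq1$, $\norm{x_n}_\infty\to0$ and $|\pair{x_n}{Te^*_{i_n}}|>2\eta$. The sequence $(x_n)$ is weak$^*$ null, so $i_n\to\infty$. Pass to a subsequence, truncate, and multiply by signs. We may then assume that $(i_n)$ is strictly increasing, $(x_n)$ is a block sequence, and $\pair{x_n}{Te^*_{i_n}}\geq\eta$.

Let $y=\sum_{n\in E}a_nx_n$ be a convex combination with $E\in\F$. Since $\{i_n:n\in E\}\in\F$, averaging over independent signs $\theta_n=\pm1$ gives
\begin{equation}\label{lower}
\eta\leq\mathbb E\Big\langle\sum_{n\in E}\theta_na_nx_n,\ T\sum_{n\in E}\theta_ne^*_{i_n}\Big\rangle\leq\norm T\norm y_\G.
\end{equation}
We shall find such combinations of arbitrarily small norm.

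Define ordinal-valued functions on $\G$ by $\rho_0=\rho_\G$ and $\rho_r=\omega\cdot\rho_{r+1}+c_r$ with $c_r<\omega$. Each $\rho_r$ is nonincreasing under inclusion. Write $G|_N=G\cap[1,N]$.

\smallskip
\emph{Claim. Let $0\leq r<\omega$, $N\in\N$, $\gamma>0$, and let $F\in\F$ satisfy $\rho_\F(F)\geq\beta+\omega^r$. Then there are $N'>N$, a set $F\subseteq E\in\F$ with $\rho_\F(E)\geq\beta$, and a convex combination $y$ of $(x_n)_{n\in E}$ such that, for all $G\in\G$,}
$$|y|(G)\geq\gamma\ \Longrightarrow\ \rho_{r+1}(G|_{N'})<\rho_{r+1}(G|_N).$$

Let $c$ be the maximum of $c_r$ on the members of $\G$ contained in $[1,N]$. It is enough to make $\rho_r$ decrease more than $c$ times between $G|_N$ and $G|_{N'}$. For $r=0$, use \eqref{rank} to choose $n$ such that $\rho_\F(F\cup\{n\})\geq\beta$, $c\norm{x_n}_\infty<\gamma$, and $x_n$ is supported in some interval $(N,N']$. Take $E=F\cup\{n\}$ and $y=x_n$. If $|y|(G)\geq\gamma$, then $G$ has more than $c$ points in $(N,N']$, and each of them decreases $\rho_0$.

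For $r\geq1$, fix an integer $\ell>2c/\gamma$. Apply the claim for $r-1$ successively for $s=1,\dots,\ell$, with $\gamma/2$ and $\beta+\omega^{r-1}\cdot(\ell-s)$ in place of $\gamma$ and $\beta$. Start from $F$ and $N$, and continue each time from the set and the integer just obtained. Let $E$ and $N'$ be the last of these, and let $y$ be the average of the resulting vectors $y_s$. If $|y|(G)\geq\gamma$, then $|y_s|(G)\geq\gamma/2$ for at least $\gamma\ell/2>c$ values of $s$. Each of these decreases $\rho_r$, which proves the claim.

\smallskip
Apply the claim with $r=k$, $F=\emptyset$ and $\beta=0$. Since $\rho_{k+1}$ vanishes identically, $\norm y_\G\leq\gamma$. For small $\gamma$ this contradicts \eqref{lower}.
\end{proof}

\begin{proposition}\label{entries}
Let $T:X_\F^*\to X_\G^*$ be an isomorphism. Suppose that $K<\frac53$, or that $\omega\leq\min(\rk\F,\rk\G)<\omega^\omega$. Then there is $\delta>0$ such that every row and every column of $(m_{ij})$ has an entry of modulus at least $\delta$.
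\end{proposition}

\begin{proof}
If $K<\frac53$, apply Lemma \ref{tight} to $T$ and to $S$, with $\frac32(K-1)+4\delta<1$.

In the second case we may assume that $\omega^k\leq\rk\G<\omega^{k+1}$ and $\rk\G\leq\rk\F$, where $1\leq k<\omega$. By Lemma \ref{tame}, $T$ is tame. So there is $\gamma>0$ such that, for every $i$, the coordinates with $|u_i(j)|\leq\gamma$ contribute at most $\frac12$ in modulus to $\pair{u_i}{v_i}=1$. Choose an integer $p>\norm S/\gamma$. Since $\G$ has infinite rank, it contains every $p$-point set beyond some $n$. Hence $|u_i(j)|>\gamma$ for fewer than $n+p$ indices $j$. One of them, say $\sigma(i)$, satisfies $|m_{i\sigma(i)}|\geq\delta:=1/(2n+2p)$. This settles the rows.

The same argument settles the columns once we know that $S$ is tame. The absolute column sums are at most $K$, so each fibre of $\sigma$ has at most $K/\delta$ points. Split $\N$ into finitely many sets $A_s$ on which $\sigma$ is injective. By Lemma \ref{extract}, there are bounded operators $V_s:X_\F^*\to X_\G^*$ with $V_se_i^*=e^*_{\sigma(i)}$ for $i\in A_s$ and $V_se_i^*=0$ otherwise. By Lemma \ref{tame}, each $V_sS:X_\G^*\to X_\G^*$ is tame. For $x\in X_\F^{**}$ put $x_s=\sigma P_{A_s}x$. Then $\norm{x_s}_\G\leq(K/\delta)\norm x_\F$, $\norm{x_s}_\infty\leq\norm x_\infty$ and $S^*x=\sum_s(V_sS)^*x_s$. So $S$ is tame.
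\end{proof}

\begin{theorem}\label{iso}
Let $\F$ and $\G$ be regular families. Suppose that $d(X_\F^*,X_\G^*)<\frac53$, or that $X_\F^*$ and $X_\G^*$ are isomorphic and one of the families has rank less than $\omega^\omega$. Then there are $C$ and $N$ such that
$$\norm x_\G\leq C\norm{\Delta_Nx}_\F\quad\text{and}\quad\norm x_\F\leq C\norm{\Delta_Nx}_\G\qquad(x\in c_{00}).$$
If, in addition, one of the families is doubling, then $\norm\cdot_\F$ and $\norm\cdot_\G$ are equivalent.
\end{theorem}

\begin{proof}
For a family of finite rank the norm is equivalent to $\norm\cdot_\infty$, so the dual is isomorphic to $\ell_1$. For a family of infinite rank the dual contains every $\ell_\infty^n$ isometrically, so it is not isomorphic to $\ell_1$. We may therefore assume that both ranks are infinite.

Proposition \ref{entries} gives an isomorphism and a map $\sigma$ with $|m_{i\sigma(i)}|\geq\delta$ for all $i$. The fibres of $\sigma$ have at most $N=\lceil K/\delta\rceil$ points. Let $a_1<a_2<\cdots$ be the least elements of the nonempty fibres, so that $a_n\leq Nn$. By Lemma \ref{extract} and spreading,
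$$\Big\Vert\sum_n x(n)e_{\sigma(a_n)}\Big\Vert_\G\leq\frac K\delta\Big\Vert\sum_n x(n)e_{a_n}\Big\Vert_\F\leq\frac K\delta\norm{\Delta_Nx}_\F.$$
The last norm is that of the regular family $\{F:NF\in\F\}$. So Lemma \ref{sorting} gives the first inequality with $C=K/\delta$. The second is symmetric.

Suppose that $\F$ is doubling. Then $\Delta_N$ and $\Delta_{2N}$ are bounded on $X_\F$, by $C'$ say, and $\norm x_\G\leq CC'\norm x_\F$. Conversely, let $x$ be supported in $\{Nn+s:n\geq1\}$, where $0\leq s<N$, and put $y(n)=x(Nn+s)$. Then
$$\norm x_\F\leq\norm{\Delta_{2N}y}_\F\leq C'\norm y_\F\leq CC'\norm{\Delta_Ny}_\G\leq CC'\norm x_\G.$$
These $N$ progressions cover all but finitely many integers, so the norms are equivalent.
\end{proof}

\begin{corollary}\label{classification}
Let $\F$ be a doubling regular family of rank less than $\omega^\omega$. For every regular family $\G$ the following are equivalent:
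\begin{enumerate}[(i)]
\item $X_\F$ and $X_\G$ are isomorphic;
\item $X_\F^*$ and $X_\G^*$ are isomorphic;
\item $\norm\cdot_\F$ and $\norm\cdot_\G$ are equivalent on $c_{00}$.
\end{enumerate}
\end{corollary}

The corollary includes the isomorphic classification in \cite[Corollary 1.2(1)]{gl}. Indeed, the subsequence $(e_{l_i})$ of the basis of $X_{\Sh_k}$ corresponds to the family $\F_k=\{F:\{l_i:i\in F\}\in\Sh_k\}$, which has rank $\omega^k$. It is doubling, because $2F\in\F_k$ implies that $F$ is a union of at most $k+1$ successive members of $\F_k$. To see this, let $p=\min F$. The set $F\cap[p,2p)$ is one member. By induction the rest is a union of at most $k\,l_{2p}$ successive members of $\F_{k-1}$, hence of at most $k$ members of $\F_k$.

\section{Final remarks}\label{secFinal}

We close with two examples which show that both hypotheses of Corollary \ref{classification} are needed. By Lemma \ref{sorting}, in these examples no signed permutation is an isomorphism. So Theorem \ref{main} cannot hold without a bound on $\eps$.

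\begin{example}\label{rankomega}
There are regular families $\F$ and $\G$ of rank $\omega$ whose spaces are isomorphic and whose norms are not equivalent.
\end{example}

\begin{proof}
Let $k_r=2^{r^2}$. A partition of $\N$ into intervals $L_1<L_2<\cdots$ defines a regular family of rank $\omega$: a set $F$ with $\min F\in L_r$ belongs to it if $|F|\leq k_r$. Its norm is $\sup_r\norm{P_{L_r\cup L_{r+1}\cup\cdots}\,x}_{(k_r)}$.

A \emph{chain of height $h$} is a sequence of disjoint sets $C_0,\dots,C_h$ with $|C_s|=2^s$. Define $\F$ by intervals $L_r$, each a disjoint union of $k_{r+1}$ chains of height $r^2$. Define $\G$ by intervals $L_r'$ with $|L_r'|=|L_r|-k_{r+1}$. The last $k_{r+1}$ points of $L_r$ lie beyond $L_r'$. Their indicator has norm $k_r$ in $X_\F$ and $k_{r+1}$ in $X_\G$, so the norms are not equivalent.

Identify $L_r'$ with the set obtained from $L_r$ by deleting the first set $C_0$ of each chain. On a given chain let $a_s(x)$ be the mean of $x$ on $C_s$, and set
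\begin{align*}
Wx&=x-a_s(x)+a_{s-1}(x)&&\text{on }C_s,\quad1\leq s\leq h,\\
W'y&=y-a_s(y)+a_{s+1}(y)&&\text{on }C_s,\quad0\leq s\leq h,
\end{align*}
where $y=0$ on $C_0$ and $a_{h+1}=0$. These maps act separately between each $L_r$ and $L_r'$, and have norm at most $4$ on both $\ell_1$ and $\ell_\infty$. Since $\norm x_{(k)}=\inf\{\norm y_1+k\norm z_\infty:x=y+z\}$, they define bounded operators $W:X_\F\to X_\G$ and $W':X_\G\to X_\F$.

Let $b(x)$ be the sequence, indexed by the chains, of the sums of $x$ over their last sets $C_h$. These sets belong to $\F$, so $b:X_\F\to c_0$ is a contraction. Let $b':c_0\to X_\F$ send each unit vector to the corresponding vector $2^{-h}1_{C_h}$. It is a contraction too, because $|b'(z)|\leq\norm z_\infty/k_r$ on $L_r$. The map $x\mapsto(Wx,b(x))$ has inverse $(y,z)\mapsto W'y+b'(z)$. So $X_\F\simeq X_\G\oplus c_0$. Finally, $X_\G$ contains $c_0$, complemented by Sobczyk's theorem, so $X_\G\oplus c_0\simeq X_\G$.
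\end{proof}

\begin{example}\label{rankhigh}
There are doubling regular families $\F$ and $\G$ of rank $\omega^\omega$ whose spaces are isomorphic and whose norms are not equivalent.
\end{example}

\begin{proof}
Let $p_0=0$ and let $2\leq p_1<p_2<\cdots$ be powers of $2$. Put
$$\A_k=\{E\in\Sh:E\subseteq(p_{k-1},\infty),\ |E|\leq p_k\}.$$
The interval $B_k=(p_k/2,p_k]$ belongs to $\A_k$. Let $y_k=(2/p_k)1_{B_k}$. For a regular family $\HH$ define
$$\Phi_p(\HH)=\Big\{\bigcup_{k\in H}E_k:H\in\HH,\ E_k\in\A_k\Big\}.$$
This family is hereditary and spreading, and it contains $\Sh$. We need three more properties.

\smallskip
(1) \emph{It is compact, of rank at most $\omega\cdot\rk\HH$.} A member $E$ has finitely many representations with the $E_k$ nonempty and pairwise disjoint. Let $\psi(E)$ be the maximum over them of $\omega\cdot\rho_\HH(H)+(\sum_{k\in H}p_k-|E|)$. Restricting a representation to a proper subset of $E$ strictly increases this ordinal. So $\psi$ is strictly decreasing under inclusion, and $\psi(\emptyset)=\omega\cdot\rk\HH$.

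\smallskip
(2) \emph{It is doubling.} If $2E\in\A_k$, then $E$ is covered by two members of $\A_k$ and by $B_{k-1}$, where $B_0=\emptyset$. For nonempty $H\in\HH$, the set $\{k-1:k\in H,\ k>\min H\}$ belongs to $\HH$, being a spread of $H\setminus\{\max H\}$. So if $2E\in\Phi_p(\HH)$, then $E$ is covered by four members of $\Phi_p(\HH)$.

\smallskip
(3) \emph{$X_\HH$ is isomorphic to a complemented subspace of $X_{\Phi_p(\HH)}$.} The map $x\mapsto(\sum_{j\in B_k}x(j))_k$ is a contraction into $X_\HH$ which sends $y_k$ to $e_k$. It remains to show that $e_k\mapsto y_k$ is bounded. Fix $E=\bigcup_{k\in H}E_k$ as above. Put $w_l=|y_l|(E)\leq1$ and $s_t=\frac12\sum_{l\leq t}w_l$. The set $E_k$ meets $B_l$ only if $l\geq k$, and $\sum_l|y_l|(E_k)\leq2$. Hence $s_t\leq|H\cap[1,t]|$.

For $\xi$ uniformly distributed in $(0,1)$, let $L$ be the set of those $l$ for which $(s_{l-1},s_l]$ meets $\xi+\mathbb Z$. Then $|L\cap[1,t]|\leq|H\cap[1,t]|$ for all $t$, so $L\in\HH$ by spreading. Also $l\in L$ with probability $w_l/2$. Therefore $\sum_l|a(l)|w_l=2\,\mathbb E\,|a|(L)\leq2\norm a_\HH$ for all $a\in c_{00}$, as required.

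\smallskip
Now take $p_k=2^k$ and $q_k=2^{3^k}$ for $k\geq1$. Let $\F_0=\G_0$ consist of the sets with at most one point, and put $\F_{r+1}=\Phi_p(\G_r)$ and $\G_{r+1}=\Phi_q(\F_r)$. These families increase with $r$, and their unions satisfy
$$\F=\Phi_p(\G),\qquad\G=\Phi_q(\F).$$
By induction on $r$, the only member of either family containing $1$ is $\{1\}$. If $E=\bigcup_{k\in H}E_k$ has minimum $m\geq2$, then $\min H<m$. By induction on $m$, the members of $\F$ and $\G$ with minimum $m$ belong to $\F_{m-1}$ and $\G_{m-1}$, respectively. These have rank at most $\omega^{m-1}$ by (1). So $\F$ and $\G$ are regular, of rank at most $\omega^\omega$.

By (2) both families are doubling. The even and the odd subsequence of each basis are then equivalent to the whole basis, so each space is isomorphic to its square. By (3), each is isomorphic to a complemented subspace of the other. Pe\l czy\'nski's decomposition method gives $X_\F\simeq X_\F\oplus X_\G\simeq X_\G$.

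To compare the norms, let $l\geq1$, $n=3^l+1$ and $x=\sum_{k=n}^{2n-1}y_k$, with the $y_k$ built from $p$. Since $[n,2n)\in\Sh\subseteq\G$, we have $\norm x_\F\geq n$. The vector $x$ is supported in $(q_l,q_{l+1}]$ and satisfies $x(j)\leq\min(1/q_l,2/j)$. Let $E=\bigcup_k E_k\in\Phi_q(\F)$. The sets $E_k$ with $k\leq l$ have at most $2q_l$ points in total, so they contribute at most $2$ to $|x|(E)$. The Schreier set $E_{l+1}$ contributes at most $2$, and the later sets miss the support of $x$. Thus $\norm x_\G\leq4$, and the norms are not equivalent. By Corollary \ref{classification}, both ranks equal $\omega^\omega$.
\end{proof}

The constant $\eps_0$ comes from a compactness argument and is not computed here, and we do not claim that $72$ or $\frac53$ is optimal. Theorem \ref{main} and Example \ref{rankomega} show that the constant in the following question lies strictly between $1$ and $\infty$.

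\begin{question}
What is the largest $c$ such that $d(X_\F^*,X_\G^*)<c$ implies the equivalence of $\norm\cdot_\F$ and $\norm\cdot_\G$ for all regular families $\F$ and $\G$?
\end{question}

\end{document}
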